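\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}

\title{False discovery rate control for the Benjamini--Hochberg procedure with distilled conditional randomization tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
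\maketitle

\begin{abstract}
The conditional randomization test gives an exact $p$-value for each of the $p$ covariates in a regression, whatever the distribution of the response. These $p$-values are routinely passed to the Benjamini--Hochberg (BH) procedure, but they are dependent, and existing guarantees on the false discovery rate (FDR) either lose a factor of $\log p$ or assume a linear model with many discoveries. We study the distilled test for correlated Gaussian covariates with a well-conditioned covariance matrix. Under a stability condition on the distillation step, we prove that BH has FDR at most $\pi_0\alpha+o(1)$ at all but a vanishing fraction of levels $\alpha$, where $\pi_0$ is the proportion of nulls. No lower bound on the number of signals or discoveries is needed. We verify stability for an arbitrary response when the distillation is a lasso with sparse fits, or ridge regression with $p$ proportional to the sample size. In the proportional regime we also verify it for the elastic net and the sufficiently penalized lasso under a linear model without sparsity. For all of these distillations, every response and every fixed level, the FDR is at most $\alpha\log(e/\alpha)+o(1)$, and the false discovery proportion is at most $\alpha+o_P(1)$ whenever the number of discoveries diverges.
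\end{abstract}

\section{Introduction}

\subsection{Variable selection with conditional randomization tests}

Given a design matrix $X\in\R^{n\times p}$ with columns $X_1,\dots,X_p$ and a response $Y\in\R^n$, consider testing the $p$ hypotheses
\begin{equation}\label{eq:hyp}
H_k:\ Y\indep X_k\mid X_{-k},\qquad k=1,\dots,p,
\end{equation}
with control of the false discovery rate (FDR). When the law of $X$ is known, the \emph{conditional randomization test} (CRT) of Cand\`es et al.\ (2018) gives a valid $p$-value for each $H_k$ with no model for $Y$. The \emph{distilled CRT} (dCRT) of Liu et al.\ (2022) makes this computationally practical. It regresses $Y$ on $X_{-k}$ once and correlates the residual with the part of $X_k$ that $X_{-k}$ does not explain.

The usual next step is the procedure of Benjamini and Hochberg (1995), abbreviated BH. Its guarantee requires independence or a form of positive dependence (Benjamini and Yekutieli, 2001). Neither is available here, because the $p$-value of each column is computed from a fit to all the other columns. Whether BH can be trusted with CRT $p$-values has therefore remained an open question since the test was introduced. The alternatives are to divide the level by about $\log p$, or to replace BH by another procedure (Li and Cand\`es, 2021; Lee and Ren, 2024).

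\subsection{Our contributions}

We study this question for Gaussian covariates with bounded condition number, as $p\to\infty$. Our findings are as follows.

\begin{enumerate}
\item \textbf{Validity of the individual tests gives BH no protection.} Even with independent covariates, CRT $p$-values can have any joint law with uniform marginals (Section~\ref{sec:negative}). This elementary observation shows that a guarantee must use the form of the test statistic.

\item \textbf{With a stable distillation, BH controls the FDR at almost every level.} The excess of the FDR over $\pi_0\alpha$, integrated over $\alpha$, tends to zero (Section~\ref{sec:almost-every}). Hence lowering the nominal level by a random, vanishing amount gives asymptotic FDR control. The result covers every configuration of signals, from the global null to a majority of non-nulls.

\item \textbf{At every fixed level, the factor $\log p$ is unnecessary.} The FDR is at most $\alpha\log(e/\alpha)+o(1)$. When the number of discoveries diverges, the false discovery proportion itself is at most $\alpha+o_P(1)$ (Section~\ref{sec:every}). These conclusions require stability of the null statistics only.

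\item \textbf{The standard distillations are stable.} We treat the lasso, ridge regression and the elastic net (Section~\ref{sec:stable}). For ridge regression and for the lasso with sparse fits, nothing is assumed about the response model. In particular, the fit need not estimate anything consistently.
\end{enumerate}

\subsection{Related work}

The closest work is that of Wang and Janson (2022), who derived the limiting behavior of BH with CRT $p$-values. They assume independent Gaussian covariates, a linear model, and a positive fraction of signals. Celentano et al.\ (2023) characterized the lasso and its debiased version for correlated Gaussian designs, again in a linear model. Results of this kind describe the bulk of the test statistics. They can be combined with weak dependence arguments (Storey et al., 2004) when a positive fraction of the hypotheses is rejected, but they say nothing about $p$-values of order $1/p$. Liu (2013) and Javanmard and Javadi (2019) reach such tails for variants of BH, under sparse Gaussian graphical or linear models. We allow correlated covariates, any number of discoveries and, in the cases listed above, any response. To our knowledge this is the first such guarantee for BH applied to the dCRT.

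A second line of work obtains finite-sample control by changing the procedure. Examples are model-X knockoffs (Cand\`es et al., 2018), the sequential CRT (Li and Cand\`es, 2021), and conditional calibration (Fithian and Lei, 2022; Lee and Ren, 2024). Our results are asymptotic, but they concern BH itself.

Our proofs use several known devices. The leave-one-out representation of the FDR is standard (see Ferreira and Zwinderman, 2006), and conditioning on everything except one null statistic is the basis of Fithian and Lei (2022). Lemma~\ref{lem:harmonic} is a localized form of the bound of Benjamini and Yekutieli (2001); see also Blanchard and Roquain (2008). The passage from null $p$-values to the bound $\alpha\log(e/\alpha)$ is the FDR-linking argument of Su (2018). The proof of Theorem~\ref{thm:every}(ii) uses a size-bias coupling, as in Barbour et al.\ (1992).

\subsection{Notation, definitions, and preliminaries}

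\paragraph{Notation.}
Throughout, $p\ge3$ and $L=\log p$. The rows of $X$ are i.i.d.\ $N(0,\Sigma)$, where $\Sigma$ is known and its eigenvalues lie in $[1/\kappa,\kappa]$ for some $\kappa\ge1$. The conditional law of $Y$ given $X$ is arbitrary unless stated otherwise. Positive constants $c$ and $C$ depend only on $\kappa$ and may change from line to line. We write $\cN$ for the set of true nulls in \eqref{eq:hyp}, $\pi_0=|\cN|/p$, and $\bar\Phi$ for the standard normal upper tail.

Let $\Theta=\Sigma^{-1}$, and define
\[
\sigma_k=\Theta_{kk}^{-1/2},\qquad \xi_k=\sigma_kX\Theta e_k,\qquad \rho_{jk}=\sigma_j\sigma_k\Theta_{jk}.
\]
Then $X_k=\E[X_k\mid X_{-k}]+\sigma_k\xi_k$, where $\xi_k\sim N(0,I_n)$ is independent of $X_{-k}$. If $k\in\cN$, then $\xi_k$ is independent of $(X_{-k},Y)$. We have $\sigma_k^2\in[1/\kappa,\kappa]$, so the matrix $(\rho_{jk})$ has unit diagonal and eigenvalues in $[\kappa^{-2},\kappa^2]$. Consequently
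\begin{equation}\label{eq:rho}
\sum_k\rho_{jk}^2\le\kappa^4,\qquad |\rho_{jk}|\le1-\kappa^{-2}\quad(j\ne k).
\end{equation}

\paragraph{The dCRT.}
A \emph{distillation} assigns to each $k$ a residual vector $r_k=r_k(X_{-k},Y)\in\R^n$. Put $u_k=r_k/\|r_k\|$, with $u_k=e_1$ if $r_k=0$. The dCRT with statistic $|\xi_k^\top r_k|$ and infinitely many resamples has $p$-value
\begin{equation}\label{eq:dcrt}
P_k=2\bar\Phi(|Z_k|),\qquad Z_k=\xi_k^\top u_k.
\end{equation}
For $k\in\cN$, the statistic $Z_k$ is standard normal and independent of $(X_{-k},Y)$.

\paragraph{The BH procedure.}
At level $\alpha$, let $R$ be the largest $r\in\{0,\dots,p\}$ such that at least $r$ of the $P_k$ are at most $\alpha r/p$. BH rejects the $R$ hypotheses with the smallest $p$-values. If $V$ of these are null, the false discovery proportion is $\FDP(\alpha)=V/\max(R,1)$, and $\FDR(\alpha)=\E[\FDP(\alpha)]$.

\section{BH is not valid for general CRT statistics}\label{sec:negative}

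One might hope that independence of the covariates limits the dependence among CRT $p$-values. It does not.

\begin{proposition}\label{prop:negative}
Let $\Sigma=I_p$, and let $Y$ be independent of $X$. Every law on $[0,1]^p$ with uniform marginals is the joint law of the CRT $p$-values for some choice of test statistics. In particular, for each $\alpha$ there are statistics for which
\[
\FDR(\alpha)\ge\min\Big\{1,\ \alpha\sum_{r=1}^p\frac1r\Big\}.
\]
\end{proposition}

The statistics in this example are not of the form \eqref{eq:dcrt}, and a small change in one column alters all of them. The next section shows that BH is safe once such sensitivity is excluded.

\section{BH is valid for stable distillations}\label{sec:valid}

\subsection{Stability}

For a null $j$ and $t\in\R$, let $X^{j,t}$ be $X$ with its $j$th column replaced by $X_j+t\sigma_ju_j$, and let $Z_k^{j,t}$ be the statistics computed from $(X^{j,t},Y)$. This move changes $Z_j$ to $Z_j+t$. It affects another statistic $Z_k$ in two ways. First, it changes $\xi_k$ to $\xi_k+\rho_{jk}tu_j$, which alters $Z_k$ by at most $|\rho_{jk}t|$. Second, it changes the fit that produces $r_k$. Stability asks that the second effect be small for most $j$. Very large statistics are always rejected, so we truncate them using
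\[
T(z)=\min\{|z|,2\sqrt L\}.
\]

\begin{definition}\label{def:stable}
The distillation is \emph{stable} if there is a set $\cE$ of data sets with $\P[(X,Y)\notin\cE]\le L^{-2}$, and for each $(X,Y)\in\cE$ a set $\cB$ of at most $pL^{-2}$ indices, with the following property. Whenever $j\in\cN\setminus\cB$, $|t|\le2\sqrt L$ and $(X^{j,t},Y)\in\cE$, we have
\begin{equation}\label{eq:stable}
\big|T(Z_k^{j,t})-T(Z_k)\big|\le|\rho_{jk}t|+L^{-2}\qquad\text{for all }k\ne j.
\end{equation}
The distillation is \emph{null-stable} if \eqref{eq:stable} is required only for $k\in\cN$.
\end{definition}

\subsection{FDR control at almost every level}\label{sec:almost-every}

\begin{theorem}\label{thm:main}
If the distillation is stable, then
\begin{equation}\label{eq:main}
\int_0^1\big(\FDR(\alpha)-\pi_0\alpha\big)_+\,d\alpha\le\frac{C}{\sqrt{\log p}}.
\end{equation}
\end{theorem}

By Markov's inequality, $\FDR(\alpha)\le\pi_0\alpha+L^{-1/4}$ outside a set of levels of measure $CL^{-1/4}$. This set may depend on the law of the data. It can be avoided by drawing the level at random, as the following immediate consequence of \eqref{eq:main} shows.

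\begin{corollary}\label{cor:random}
Let the distillation be stable, let $\alpha,w\in(0,1)$, and run BH at a level drawn uniformly from $[(1-w)\alpha,\alpha]$, independently of the data. The resulting FDR is at most
\[
\pi_0\alpha+\frac{C}{w\alpha\sqrt{\log p}}.
\]
\end{corollary}

The proof of Theorem~\ref{thm:main} shows that the number of rejections hardly changes when one null statistic is resampled. By \eqref{eq:rho}, only polylogarithmically many other statistics can move appreciably. These \emph{neighbors} can move a long way, and they may be non-nulls about which we know nothing. They are handled by a dichotomy. If many statistics are moderately large, then BH makes many rejections and a few neighbors do not matter. Otherwise most nulls have only small neighbors, and since $|\rho_{jk}|$ is bounded away from one, a small neighbor cannot be pushed to the extreme thresholds at which it would matter. The remaining $p$-values change by a factor close to one, which is harmless except near the jumps of $R$ as a function of $\alpha$. This is where averaging over the level enters.

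\subsection{Guarantees at every level}\label{sec:every}

\begin{theorem}\label{thm:every}
If the distillation is null-stable, then the following hold for every $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] $\FDR(\alpha)\le\alpha\log(e/\alpha)+C/(\alpha\sqrt{\log p})$.
\item[(ii)] For all $\epsilon\in(0,1]$ and $K\ge1$,
\[
\P\big[R\ge K,\ \FDP(\alpha)>(1+5\epsilon)\alpha\big]\le\frac{C}{\epsilon^3}\left(\frac1{\alpha K}+\frac1{\sqrt{\log p}}\right).
\]
\end{enumerate}
\end{theorem}

In particular, $\limsup\FDR(\alpha)\le\alpha$ at any fixed level for which $R\to\infty$ in probability, however slowly.

\section{The lasso, ridge regression and the elastic net are stable}\label{sec:stable}

\subsection{Stability result}

Consider the distillation
\begin{equation}\label{eq:enet}
r_k=Y-X\hat\beta^{(k)},\qquad
\hat\beta^{(k)}\in\operatorname*{arg\,min}_{b\in\R^p:\,b_k=0}\Big\{\tfrac12\|Y-Xb\|^2+\lambda\|b\|_1+\tfrac\mu2\|b\|^2\Big\}.
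\end{equation}
Let $\hat\beta$ denote a solution without the constraint $b_k=0$. We refer to $\hat\beta,\hat\beta^{(1)},\dots,\hat\beta^{(p)}$ as the $p+1$ fits.

\begin{theorem}\label{thm:stable}
There are $p_0$ and $\lambda_0$, depending only on $\kappa$, such that the following hold for $p\ge p_0$.
\begin{enumerate}
\item[(a)] \emph{(Sparse fits.)} Let $n\ge L^{10}$ and $\mu=0$, and let $\lambda>0$ be any function of $Y$. Suppose that with probability at least $1-L^{-3}$, each of the $p+1$ fits has at most $\min(n,p)/L^9$ nonzero entries. Then the distillation is stable. The sparsity condition holds for every response if
\begin{equation}\label{eq:universal}
\lambda\ge L^5\|Y\|\max\{1,\sqrt{n/p}\}.
\end{equation}

\item[(b)] \emph{(Proportional regime.)} Let $p/\kappa\le n\le\kappa p$, and let $\lambda,\mu\ge0$ be deterministic. Suppose that either $\mu\ge n/\kappa$, or else $\mu=0$ and $\P[\lambda\ge\lambda_0\|Y\|]\ge1-L^{-3}$. Then the distillation is null-stable for every response. It is stable in each of the following cases:
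\begin{enumerate}
\item[(i)] $\lambda=0$ and $\mu\ge n/\kappa$, with an arbitrary response;
\item[(ii)] $Y=X\beta^*+\varepsilon$, where $\|\beta^*\|\le\kappa$ and $\varepsilon\sim N(0,I_n)$ is independent of $X$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Combining Theorems~\ref{thm:main} and~\ref{thm:stable} gives a guarantee that is uniform over all responses.

\begin{corollary}\label{cor:uniform}
Consider either the lasso tuned as in \eqref{eq:universal} with $n\ge L^{10}$, or ridge regression with $\mu\ge n/\kappa$ and $p/\kappa\le n\le\kappa p$. Then \eqref{eq:main} holds for every conditional law of $Y$ given $X$, with a constant depending only on $\kappa$.
\end{corollary}

\subsection{Discussion of Theorem~\ref{thm:stable}}

Let us comment on the three settings.
\begin{itemize}
\item In part (a), $p$ may be as large as $\exp(n^{1/10})$, and the fits may use nearly $\min(n,p)$ variables. Sparsity is required of the fits and not of the regression function. The effect of refitting on $Z_k$ is a product of two small quantities: the change in the fitted coefficients, and the sample correlations between $\xi_k$ and the other columns. We have not optimized the powers of $L$.

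\item In part (b), the fits may have order $n$ nonzero entries, and the product bound is too weak. We use instead that $\xi_k$ is independent of the change in the fit. For ridge regression this holds for every $k$, because the smoother does not depend on $Y$. For the other penalties it holds when $k$ is null.

\item In part (b)(ii), $\beta^*$ may be dense, and the condition on the lasso holds as soon as $\lambda\ge C\sqrt n$. A variable with a small coefficient inherits the null bound by a change of measure. A variable with a larger coefficient is rejected with high probability, so its movement is irrelevant.
\end{itemize}

\section{Conclusion}

\paragraph{BH can be used with the dCRT without a logarithmic correction.}
For well-conditioned Gaussian designs and the distillations of Section~\ref{sec:stable}, the worst case in Proposition~\ref{prop:negative} does not occur. For ridge regression and for the lasso with sparse fits, the guarantee holds without a model for the response, like the validity of the individual tests.

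\paragraph{What remains open.}
Our bounds are asymptotic, and their error terms decay slowly. At a prescribed level with a bounded number of discoveries, we prove only the bound $\alpha\log(e/\alpha)$; the bound $\pi_0\alpha$ requires the averaging in Theorem~\ref{thm:main}. For dense lasso and elastic net fits with a nonlinear response, we obtain Theorem~\ref{thm:every} but not Theorem~\ref{thm:main}. We do not treat cross-validated tuning, the lasso with a small penalty in the proportional regime, or non-Gaussian designs.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barbour, A.~D., Holst, L. and Janson, S. (1992). \emph{Poisson Approximation}. Oxford University Press.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57.

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29.

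Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.} 2.

Cand\`es, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B} 80.

Celentano, M., Montanari, A. and Wei, Y. (2023). The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Ann. Statist.} 51.

Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I.

Ferreira, J.~A. and Zwinderman, A.~H. (2006). On the Benjamini--Hochberg method. \emph{Ann. Statist.} 34.

Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50.

Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biom. J.} 25.

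Javanmard, A. and Javadi, H. (2019). False discovery rate control via debiased lasso. \emph{Electron. J. Stat.} 13.

Lee, J. and Ren, Z. (2024). Boosting e-BH via conditional calibration. arXiv preprint.

Li, S. and Cand\`es, E. (2021). Deploying the conditional randomization test in high multiplicity problems. arXiv preprint.

Liu, M., Katsevich, E., Janson, L. and Ramdas, A. (2022). Fast and powerful conditional randomization testing via distillation. \emph{Biometrika} 109.

Liu, W. (2013). Gaussian graphical model estimation with false discovery rate control. \emph{Ann. Statist.} 41.

Storey, J.~D., Taylor, J.~E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. \emph{J. R. Stat. Soc. B} 66.

Su, W.~J. (2018). The FDR-linking theorem. arXiv preprint.

Wang, W. and Janson, L. (2022). A high-dimensional power analysis of the conditional randomization test and knockoffs. \emph{Biometrika} 109.
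\endgroup

\appendix

\section{Proof for Section~\ref{sec:negative}}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
Let $U$ be the fractional part of $\sum_{l=1}^p\bar\Phi(X_{1l})$. For each $k$, the variable $U$ is uniform given $(X_{-k},Y)$. Any law on $[0,1]^p$ is the law of $(\psi_1(U),\dots,\psi_p(U))$ for some Borel maps $\psi_k$. If its marginals are uniform, the CRT for $H_k$ with statistic $-\psi_k(U)$ has $p$-value $\psi_k(U)$. This proves the first claim.

For the second, we use the extremal law for the Simes test (Hommel, 1983). Let $a=\min\{\alpha,(\sum_{r\le p}1/r)^{-1}\}$. For each $r\le p$, with probability $a/r$, choose $r$ indices uniformly and give them uniform values in $(a(r-1)/p,\,ar/p]$. Give all other indices uniform values in $(a,1]$, and with the remaining probability do so for every index. Each coordinate falls in the $r$th interval with probability $a/p$, so the marginals are uniform. BH makes a rejection with probability at least $a\sum_{r\le p}1/r$, and every rejection is false.
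\end{proof}

\section{Proofs for Section~\ref{sec:valid}}

We may assume that $p$ exceeds a constant depending on $\kappa$, since otherwise the claims hold by enlarging $C$. Put
\[
\gamma=\frac1{5\kappa^2},\qquad \zeta=\sqrt{2L},\qquad \delta=9L^{-3/2},\qquad h=\lceil\kappa^4L^5\rceil.
\]
The set of neighbors of $j$ is $\cK_j=\{k\ne j:|\rho_{jk}|>L^{-5/2}\}$. The neighbor relation is symmetric, and $|\cK_j|\le h$ by \eqref{eq:rho}.

We use repeatedly that $2\bar\Phi(x)\le e^{-x^2/2}$ for $x\ge0$. Define the truncated $p$-values
\[
Q_k=2\bar\Phi(T(Z_k))=\max\{P_k,\,2\bar\Phi(2\sqrt L)\}.
\]
Since $2\bar\Phi(2\sqrt L)\le p^{-2}$, BH makes the same rejections with $Q$ as with $P$ at any level $\alpha\ge1/p$.

Let $\cE_*$ be the set of data sets in $\cE$ with $\max_{j\in\cN}|Z_j|\le(1+\gamma)\zeta$. Its complement has probability at most $L^{-2}+p^{-2\gamma}\le2L^{-2}$. Call a null $j$ \emph{regular} if $(X,Y)\in\cE$, $j\notin\cB$ and $|Z_j|\le\gamma\zeta$. The expected number of irregular nulls is at most $2pL^{-2}+p^{1-\gamma^2}\le3pL^{-2}$.

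Let $G\sim N(0,1)$ be independent of the data, and put $U=2\bar\Phi(|G|)$. When a null $j$ is under discussion, we write $X'=X^{j,\,G-Z_j}$, and primes denote quantities computed from $(X',Y)$. Given $(X_{-j},Y)$, the vector $\xi_j$ is standard normal and $u_j$ is fixed. The move replaces the coordinate of $\xi_j$ along $u_j$ by $G$. Therefore
\begin{equation}\label{eq:coupling}
(X',Y)\overset d=(X,Y),\qquad Z_j'=G,\qquad Q_j'\ge U.
\end{equation}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Levels below $p^{-\gamma^2/4}$ contribute at most $p^{-\gamma^2/4}$ to the integral. Fix $\alpha\in[p^{-\gamma^2/4},1]$.

\paragraph{Step 1: Leaving one statistic out.}
For $a>0$, let $R_j(a)$ be the largest $r\le p$ such that at least $r$ entries of $Q$ are at most $ar/p$ after $Q_j$ is replaced by zero. This is a nondecreasing function of $a$ with values in $[1,p]$. If BH rejects $H_j$, then replacing $Q_j$ by zero does not change the counts at the thresholds $\alpha r/p$ with $r\ge R$. Hence $R=R_j(\alpha)$ and $Q_j\le\alpha R_j(\alpha)/p$. Since $\FDP\le1$, it follows from \eqref{eq:coupling} that
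\begin{equation}\label{eq:loo}
\FDR(\alpha)\le2L^{-2}+\sum_{j\in\cN}\E\left[\frac{\one\{U\le\alpha R_j'(\alpha)/p\}}{R_j'(\alpha)}\,\one\{(X',Y)\in\cE_*\}\right].
\end{equation}

\paragraph{Step 2: Comparing the numbers of rejections.}
Let $D=\{k:|Z_k|>\gamma\zeta\}$. Call $j$ \emph{blocked} if $|D|<p^{1-\gamma^2/2}$ and $\cK_j\cap D\ne\varnothing$. By symmetry of the neighbor relation, at most $hp^{1-\gamma^2/2}\le pL^{-2}$ indices are blocked. We claim that if the null $j$ is regular and not blocked, and $(X',Y)\in\cE_*$, then
\begin{equation}\label{eq:sandwich}
e^{-2\delta}R_j(\alpha e^{-3\delta})\le R_j'(\alpha)\le e^{2\delta}R_j(\alpha e^{3\delta}).
\end{equation}

Put $H=h/\delta$, which is polylogarithmic in $p$. Suppose first that $r=R_j(a)\ge H$. By Lemma~\ref{lem:compare}(i), at least $r-h$ entries of $Q'$, with the $j$th set to zero, are at most $e^\delta ar/p$. Since $r-h\ge(1-\delta)r\ge e^{-2\delta}r$, this gives
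\begin{equation}\label{eq:onesided}
R_j'(ae^{3\delta})\ge e^{-2\delta}R_j(a).
\end{equation}
Suppose instead that $r=R_j(a)<H$, $a\le1$ and $\cK_j\cap D=\varnothing$. By Lemma~\ref{lem:compare}(ii), every neighbor has $Q_k\ge p^{\gamma-1}>H/p$. Thus no neighbor is among the $r$ entries counted, so $R_j'(ae^\delta)\ge r$ and \eqref{eq:onesided} holds again. The conclusions of Lemma~\ref{lem:compare} are symmetric in $Q$ and $Q'$, so both arguments remain valid with $R_j$ and $R_j'$ exchanged.

If $\cK_j\cap D=\varnothing$, apply \eqref{eq:onesided} with $a=\alpha e^{-3\delta}$ and its exchanged version with $a=\alpha$. This proves \eqref{eq:sandwich}. Otherwise $|D|\ge p^{1-\gamma^2/2}$, because $j$ is not blocked. Every $k\in D$ then satisfies
\[
Q_k\le p^{-\gamma^2}\le e^{-3\delta}p^{-3\gamma^2/4}\le\alpha e^{-3\delta}|D|/p,
\]
so $R_j(\alpha e^{-3\delta})\ge|D|\ge2H$. The first argument gives the left inequality in \eqref{eq:sandwich}. In particular $R_j'(\alpha)\ge H$, and the first argument with the roles exchanged gives the right inequality.

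\paragraph{Step 3: Averaging over the level.}
Condition on $(X,Y)$. This fixes the outer terms of \eqref{eq:sandwich} and whether $j$ is regular or blocked, while $U$ remains uniform. For a regular, unblocked $j$, apply Lemma~\ref{lem:harmonic} with the bounds \eqref{eq:sandwich}. For the other nulls, whose expected number is at most $4pL^{-2}$, apply it with the bounds $1$ and $p$. From \eqref{eq:loo} we obtain
\[
\FDR(\alpha)\le\pi_0\alpha+2L^{-2}+4L^{-1}+4\delta+\frac\alpha p\sum_{j\in\cN}\E\log\frac{R_j(\alpha e^{3\delta})}{R_j(\alpha e^{-3\delta})}.
\]
The function $x\mapsto\log R_j(e^x)$ is nondecreasing with values in $[0,L]$. Therefore
\[
\int_0^\infty\log\frac{R_j(ae^{3\delta})}{R_j(ae^{-3\delta})}\,\frac{da}a\le6\delta L=54L^{-1/2}.
\]
Since $\alpha\le1/\alpha$ on $(0,1]$, integrating over $\alpha$ proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
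We treat the two parts in turn.

\paragraph{Part (i).}
Assume $\cN\ne\varnothing$. Let $P^0_{(1)}\le P^0_{(2)}\le\cdots$ be the ordered null $p$-values, and put $S=\min_r pP^0_{(r)}/r$. If BH rejects $V\ge1$ nulls, then $P^0_{(V)}\le\alpha R/p$. Hence $\FDP(\alpha)\le\min\{1,\alpha/S\}$.

Now replace $Z_k$ by zero for every non-null $k$. The modified statistics satisfy \eqref{eq:stable} for all $k\ne j$. The proof of Theorem~\ref{thm:main} uses only \eqref{eq:rho}, \eqref{eq:stable} and \eqref{eq:coupling}, so it applies to them. At a level $x<1$, the FDR of BH with the modified statistics is $\P[S\le x]$. Thus $\P[S\le x]\le x+g(x)$ for a function $g\ge0$ with $\int_0^1g\le CL^{-1/2}$. It follows that
\[
\FDR(\alpha)\le\alpha\int_\alpha^\infty\frac{\P[S\le x]}{x^2}\,dx\le\alpha+\alpha\log\frac1\alpha+\frac{C}{\alpha\sqrt L}.
\]

\paragraph{Part (ii).}
For $m\ge1$, let $N(m)=\#\{j\in\cN:Q_j\le m/p\}$. Fix $m$, write $N=N(m)$, and define
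\[
f(x)=\min\{1,\ (x/m-1-\epsilon)_+\}.
\]
This function is nondecreasing and $1/m$-Lipschitz, and it vanishes for $x\le(1+\epsilon)m$. By \eqref{eq:coupling},
\begin{equation}\label{eq:sizebias}
(1+\epsilon)m\,\E[f(N)\one_{\cE_*}]\le\E[Nf(N)\one_{\cE_*}]
\le\sum_{j\in\cN}\E\big[\one\{U\le m/p\}\,f(N')\,\one\{(X',Y)\in\cE_*\}\big].
\end{equation}
Suppose that $j$ is regular and that all its null neighbors satisfy $|Z_k|\le\gamma\zeta$. The expected number of nulls for which this fails is at most $3pL^{-2}+hp^{1-\gamma^2}\le4pL^{-2}$. If also $(X',Y)\in\cE_*$, Lemma~\ref{lem:compare} gives
\[
N'\le N(e^\delta m)+1+h\,\one\{m\ge p^\gamma\},
\]
and so
\[
f(N')\le f(N)+\frac{N(e^\delta m)-N+1}{m}+hp^{-\gamma}.
\]
The right side is independent of $U$, and $\E[N(e^\delta m)-N]\le2\delta m$. For the remaining nulls we use $f\le1$. The last expression in \eqref{eq:sizebias} is therefore at most $m\{\E f(N)+1/m+CL^{-3/2}\}$. Since $\P[\cE_*^c]\le2L^{-2}$, we conclude that $\epsilon\,\E f(N)\le1/m+CL^{-3/2}$. By Markov's inequality,
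\[
\P[N(m)\ge(1+2\epsilon)m]\le\epsilon^{-2}\big(1/m+CL^{-3/2}\big).
\]

We may assume $\alpha K\ge1$ and $K\le p$, as the claim is otherwise trivial. Apply the last bound to the values $m_i=(1+\epsilon)^i\alpha K$, $i\ge0$, that do not exceed $2p$. There are at most $CL/\epsilon$ of them, and $\sum_i1/m_i\le2/(\epsilon\alpha K)$. Outside an event of the claimed probability, $N(m_i)<(1+2\epsilon)m_i$ for all $i$. If $R\ge K$, choose $i$ with $\alpha R\le m_i\le(1+\epsilon)\alpha R$. Then $V\le N(m_i)\le(1+5\epsilon)\alpha R$.
\end{proof}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:compare}
Let $j$ be a regular null, and suppose that $(X',Y)\in\cE_*$. The following hold for every $k\ne j$ if the distillation is stable, and for every null $k\ne j$ if it is null-stable.
\begin{enumerate}
\item[(i)] If $k\notin\cK_j$, then $e^{-\delta}\le Q_k'/Q_k\le e^\delta$.
\item[(ii)] If $|Z_k|\le\gamma\zeta$, then $\min(Q_k,Q_k')\ge p^{\gamma-1}$.
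\end{enumerate}
\end{lemma}

\begin{proof}
With $t=G-Z_j$ we have $|t|\le(1+2\gamma)\zeta\le2\sqrt L$, so \eqref{eq:stable} applies. If $k\notin\cK_j$, it gives $|T(Z_k')-T(Z_k)|\le3L^{-2}$. On $[0,2\sqrt L]$ the derivative of $-\log\bar\Phi(x)$ is at most $x+1\le3\sqrt L$. This proves (i).

For (ii), note that $|\rho_{jk}|\le1-5\gamma$ by \eqref{eq:rho}. Hence
\[
T(Z_k')\le\gamma\zeta+(1-5\gamma)(1+2\gamma)\zeta+L^{-2}\le(1-\gamma)\zeta,
\]
and also $T(Z_k)\le(1-\gamma)\zeta$. Finally,
\[
2\bar\Phi((1-\gamma)\zeta)\ge cL^{-1/2}p^{-(1-\gamma)^2}\ge p^{\gamma-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:harmonic}
Let $U$ be uniform on $[0,1]$, let $M$ be any positive random variable, and let $0<a\le b$. Then
\[
\E\left[\frac{\one\{U\le\alpha M/p\}}{M}\,\one\{a\le M\le b\}\right]\le\frac\alpha p\Big(1+\log\frac ba\Big).
\]
\end{lemma}

\begin{proof}
With $W=pU/\alpha$, the integrand is at most $\one\{W\le b\}/\max(a,W)$. The density of $W$ is at most $\alpha/p$, and $\int_0^b dx/\max(a,x)=1+\log(b/a)$.
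\end{proof}

\section{Proofs for Section~\ref{sec:stable}}

Throughout, $p$ is large in terms of $\kappa$, so $n\ge L^{10}$ in both parts of Theorem~\ref{thm:stable}. Put $\theta=L^{-3}$. If $Y=0$, then all the $u_k$ equal $e_1$ and \eqref{eq:stable} holds trivially, so we assume $Y\ne0$.

Let $g$ be the penalty in \eqref{eq:enet}. A vector $b$ is a solution for a design $W$ and a response $y$ if and only if $W^\top(y-Wb)\in\partial g(b)$. In particular, the residual is nonzero when $y\ne0$. Comparison with $b=0$ shows that its norm is at most $\|y\|$. We will use that $g$ is separable and that its subdifferential is $\mu$-strongly monotone in each coordinate.

When $\mu=0$, put $s=\lfloor\min(n,p)/L^9\rfloor$ in part (a) and $s=\lfloor c_0n\rfloor$ in part (b), where $c_0>0$ is a sufficiently small constant depending on $\kappa$. Let $\cE_0$ be the set of data sets satisfying the following conditions.
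\begin{enumerate}
\item[(E1)] For all $k\ne l$: $\sqrt n/2\le\|\xi_k\|\le2\sqrt n$, $\|X_k\|\le C\sqrt n$ and $|\xi_k^\top X_l|\le C\sqrt{nL}$.
\item[(E2)] If $\mu=0$: $cn\|d\|^2\le\|Xd\|^2\le Cn\|d\|^2$ for all $2s$-sparse $d$.
\item[(E3)] In part (b): $\|X\|_{\mathrm{op}}\le C\sqrt n$. If also $\mu=0$: $\|\xi_k-X_{-k}d\|\ge\sqrt n/4$ for all $k$ and all $2s$-sparse $d$.
\item[(E4)] If $\mu=0$: the $p+1$ fits are $s$-sparse, and in part (b), $\lambda\ge\lambda_0\|Y\|$.
\end{enumerate}

The singular values of an $n\times m$ standard Gaussian matrix with $m\le n$ lie within $\sqrt m+x$ of $\sqrt n$ with probability at least $1-2e^{-x^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Together with the independence of $\xi_k$ and $X_{-k}$, Gaussian tail bounds, and a union bound over supports, this shows that (E1)--(E3) fail with probability at most $1/p$.

For (E4), take a lasso solution with response $y$ and residual $r$, and any subset $A$ of its support. The optimality conditions give
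\begin{equation}\label{eq:support}
|A|\lambda^2=\|X_A^\top r\|^2\le\|X_A\|_{\mathrm{op}}^2\|r\|^2\le\|X_A\|_{\mathrm{op}}^2\|y\|^2.
\end{equation}
In part (b), this and (E3) show that the fits are $s$-sparse when $\lambda\ge\lambda_0\|Y\|$ and $\lambda_0$ is large. In part (a), suppose that \eqref{eq:universal} and (E2) hold and that some fit has more than $s$ nonzero entries. Taking $|A|=s$ in \eqref{eq:support} gives $nL\|Y\|^2/2\le Cn\|Y\|^2$, which is false for large $p$. This proves the last assertion of (a). In all cases,
\[
\P[(X,Y)\notin\cE_0]\le p^{-1}+L^{-3}.
\]

On $\cE_0$ we have the curvature bound
\begin{equation}\label{eq:curv}
\|Xd\|^2+\mu\|d\|^2\ge cn\|d\|^2.
\end{equation}
It holds for all $d$ if $\mu\ge n/\kappa$, and for all $2s$-sparse $d$ if $\mu=0$.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We will choose $\cE\subseteq\cE_0$, and we take $\cB$ from Lemma~\ref{lem:few}. Fix $j\notin\cB$, $k\ne j$ and $|t|\le2\sqrt L$, with both $(X,Y)$ and $(X^{j,t},Y)$ in $\cE$. Use the notation of Lemma~\ref{lem:perturb}. By that lemma, \eqref{eq:stable} follows once we show
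\begin{equation}\label{eq:goal}
|\xi_k^\top(r'-r)|\le CL^{-5/2}\|r\|.
\end{equation}
By \eqref{eq:perturb} and (E1), we already have
\begin{equation}\label{eq:side}
\|\xi_k\|\,|\beta_j'|\,\|v\|\le C\theta\sqrt L\,\|r\|=CL^{-5/2}\|r\|.
\end{equation}

\paragraph{Part (a).}
Take $\cE=\cE_0$. We have $r'-r=-Xd-\beta_j'v$, where $d$ is $2s$-sparse and $d_k=0$. By (E1) and \eqref{eq:perturb},
\[
|\xi_k^\top Xd|\le\max_{l\ne k}|\xi_k^\top X_l|\cdot\sqrt{2s}\,\|d\|\le CL\sqrt{s/n}\,\|r\|\le CL^{-7/2}\|r\|.
\]
Together with \eqref{eq:side}, this gives \eqref{eq:goal}.

\paragraph{Part (b): null variables.}
For $x\in\R$, let $\varrho_{jk}(x)$ be the residual from the penalized regression of $Y-xX_j$ on the columns other than $j$ and $k$. It is a function of $(X_{-k},Y,x)$, and by Lemma~\ref{lem:monotone} it is $\|X_j\|$-Lipschitz in $x$. We have $r=\varrho_{jk}(\beta_j)$. Likewise, $r'$ is the residual of $Y-\beta_j'(X_j+v)$ on the same columns. Hence Lemma~\ref{lem:monotone} gives
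\begin{equation}\label{eq:onedim}
\|r'-\varrho_{jk}(\beta_j')\|\le|\beta_j'|\,\|v\|.
\end{equation}

Let $\cA_k$ be the event that (E1) holds and that
\[
\big|\xi_k^\top\{\varrho_{jk}(x)-\varrho_{jk}(x')\}\big|>n^{-1/5}\|r_k\|
\]
for some $j\ne k$ and some $x,x'$ with $|x|,|x'|\le\|r_k\|/\sqrt n$ and $|x-x'|\le L\|r_k\|/n$. By \eqref{eq:perturb}, the pair $(\beta_j,\beta_j')$ satisfies these constraints. Thus \eqref{eq:side} and \eqref{eq:onedim} show that \eqref{eq:goal} holds outside $\cA_k$.

Suppose that $\xi_k$ is independent of $(X_{-k},Y)$, and condition on the latter. We may assume that $\|X_j\|\le C\sqrt n$ for all $j\ne k$. For fixed $j,x,x'$, the inner product above is centered normal with standard deviation at most $CL\|r_k\|/\sqrt n$. Rounding $x$ and $x'$ to a grid of spacing $\|r_k\|/n^2$ changes it by at most $C\|r_k\|/n$ under (E1). A union bound over $j$ and the grid gives
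\begin{equation}\label{eq:Ak}
\P[\cA_k]\le Cpn^3\exp(-cn^{3/5}/L^2)\le e^{-\sqrt n}.
\end{equation}
This applies to every $k\in\cN$. Removing these events from $\cE_0$ proves null-stability.

\paragraph{Part (b)(i).}
For ridge regression,
\[
\varrho_{jk}(x)-\varrho_{jk}(x')=(x'-x)MX_j,
\]
where $M$ is a function of the columns other than $j$ and $k$, and $\|M\|_{\mathrm{op}}\le1$. So $\cA_k$ requires $|\xi_k^\top MX_j|>n^{4/5}/L$ for some $j\ne k$. Since $\xi_k$ is independent of $X_{-k}$, the bound \eqref{eq:Ak} holds for every $k$, whatever the response. Removing all the events $\cA_k$ from $\cE_0$ proves stability.

\paragraph{Part (b)(ii).}
Put $a_k=\sigma_k\beta_k^*$ and $Y^0=Y-a_k\xi_k$. Then $\xi_k$ is independent of $(X_{-k},Y^0)$.

First suppose that $a_k^2\le n^{-3/4}$. The bound \eqref{eq:Ak} holds for the data $(X,Y^0)$. Given $X$, the likelihood ratio of $Y$ with respect to $Y^0$ has second moment $\exp(a_k^2\|\xi_k\|^2)$, which is at most $\exp(4n^{1/4})$ under (E1). By the Cauchy--Schwarz inequality, for the actual data we have
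\[
\P[\cA_k]\le\exp(2n^{1/4}-\sqrt n/2).
\]
We remove these events from $\cE_0$, which gives \eqref{eq:stable} for all such $k$.

Now suppose that $a_k^2>n^{-3/4}$. Let $r^0$ be the residual of $Y^0$ on $X_{-k}$, and let $d$ be the difference between the coefficient vectors fitted to $Y$ and to $Y^0$. Then
\[
a_k\xi_k=(r_k-r^0)+X_{-k}d.
\]
With probability at least $1-p^{-3}$, we have $\|Y\|\ge\sqrt n/2$, $\max(\|Y\|,\|Y^0\|)\le C\sqrt n$ and $|\xi_k^\top r^0|\le C\sqrt{nL}$. The last bound uses the independence of $\xi_k$ and $r^0$. On this event and $\cE_0$, we claim that
\[
\|r_k-r^0\|^2+\mu\|d\|^2\ge c\,a_k^2n.
\]
If $\mu\ge n/\kappa$, this follows from the triangle inequality, (E1) and the bound on $\|X\|_{\mathrm{op}}$. If $\mu=0$, then \eqref{eq:support} shows that the fit to $Y^0$ is also $s$-sparse when $\lambda_0$ is large, and the claim follows from (E3).

Lemma~\ref{lem:monotone} now gives $|\xi_k^\top(r_k-r^0)|\ge c|a_k|n\ge cn^{5/8}$. Since $\|r_k\|\le\|Y\|\le C\sqrt n$,
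\[
|Z_k|\ge cn^{1/8}-C\sqrt L\ge2\sqrt L.
\]
We therefore also require in $\cE$ that $|Z_k|\ge2\sqrt L$ for all $k$ with $a_k^2>n^{-3/4}$. This removes probability at most $p^{-2}$ from $\cE_0$. For these $k$, the left side of \eqref{eq:stable} is zero, because both data sets lie in $\cE$.

In each case the total excluded probability is at most $L^{-2}$, which completes the proof.
\end{proof}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:monotone}
Fix a design $W$. Let $\Delta y$, $\Delta r$ and $d$ be the differences between two responses, their residuals and their fitted coefficients. Then
\[
\langle\Delta y,\Delta r\rangle\ge\|\Delta r\|^2+\mu\|d\|^2.
\]
In particular, $\|\Delta r\|\le\|\Delta y\|$.
\end{lemma}

\begin{proof}
Monotonicity of $\partial g$ gives $\langle\Delta r,Wd\rangle\ge\mu\|d\|^2$, and $\Delta y=\Delta r+Wd$.
\end{proof}

\begin{lemma}\label{lem:few}
On $\cE_0$, there is a set $\cB$ with $|\cB|\le pL^{-2}$ such that
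\[
\sqrt n\,|\hat\beta_j^{(k)}|\le\theta\|r_k\|\qquad\text{for all }j\notin\cB\text{ and all }k.
\]
\end{lemma}

\begin{proof}
Let $\hat r=Y-X\hat\beta$. Fix $k$ and put $d=\hat\beta^{(k)}-\hat\beta$, so that $Xd=\hat r-r_k$ and $d_k=-\hat\beta_k$. Monotonicity of $\partial g$ in the coordinates other than $k$ gives
\begin{equation}\label{eq:drop}
\|Xd\|^2+\mu\|d_{-k}\|^2\le\hat\beta_kX_k^\top(r_k-\hat r).
\end{equation}
The right side is at most $C\sqrt n\,|\hat\beta_k|\,\|Xd\|$. Hence $\|Xd\|\le C\sqrt n\,|\hat\beta_k|$ and $\mu\|d_{-k}\|^2\le Cn\hat\beta_k^2$. Using (E2) if $\mu=0$, and $\mu\ge n/\kappa$ otherwise, we obtain
\[
\|d\|\le C|\hat\beta_k|.
\]
The optimality conditions also give $\hat\beta_kX_k^\top\hat r\ge\mu\hat\beta_k^2$. So \eqref{eq:drop} implies $\|Xd\|^2+\mu\|d\|^2\le C\sqrt n\,\|d\|\,\|r_k\|$. By \eqref{eq:curv},
\[
\sqrt n\,\|d\|\le C\|r_k\|,\qquad \|\hat r\|\le\|r_k\|+\|Xd\|\le C\|r_k\|.
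\]

Let $\cH=\{k:\sqrt n\,|\hat\beta_k|>c_1\theta\|\hat r\|\}$, where $c_1$ is a sufficiently small constant. If $j\notin\cH$, then $\sqrt n\,|\hat\beta_j|\le\theta\|r_k\|/2$ for every $k$. If $k\notin\cH$, then $\sqrt n\,\|d\|\le\theta\|r_k\|/2$. If $k\in\cH$, then at most $C\theta^{-2}$ coordinates satisfy $\sqrt n\,|d_j|>\theta\|r_k\|/2$. Let $\cB$ consist of $\cH$ and all these coordinates. It has the required property, and $|\cB|\le CL^6|\cH|$.

It remains to bound $|\cH|$. In part (a), $|\cH|\le s\le p/L^9$. In part (b) with $\mu\ge n/\kappa$, the inequality $\mu\|\hat\beta\|^2\le\hat\beta^\top X^\top\hat r$ gives $\sqrt n\,\|\hat\beta\|\le C\|\hat r\|$, so $|\cH|\le C\theta^{-2}$.

In part (b) with $\mu=0$, let $A$ be the support of $\hat\beta$, which we may assume is nonempty. By (E2), $n\|\hat\beta\|^2\le C\|Y\|^2$. By \eqref{eq:support} and (E4), $\|\hat r\|^2\ge c|A|\,\|Y\|^2/n$. Hence
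\[
|\cH|\le\min\Big\{|A|,\ \frac{Cn}{\theta^2|A|}\Big\}\le\frac{C\sqrt n}{\theta}\le CL^3\sqrt p.
\]
In all three cases, $|\cB|\le pL^{-2}$ for large $p$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $j\notin\cB$, $k\ne j$ and $|t|\le2\sqrt L$, and suppose that $(X,Y)$ and $(X^{j,t},Y)$ both lie in $\cE_0$. Put $v=t\sigma_ju_j$. Let $\beta,r$ and $\beta',r'$ be the fit and residual in \eqref{eq:enet} for these two data sets, and put $d=\beta'-\beta$. Then
\begin{equation}\label{eq:perturb}
\|v\|\le C\sqrt L,\qquad \|d\|\le\frac{C\sqrt L}{n}\|r\|,\qquad \max(|\beta_j|,|\beta_j'|)\le\frac{2\theta}{\sqrt n}\|r\|,
\end{equation}
and
\[
\big|T(Z_k^{j,t})-T(Z_k)\big|\le|\rho_{jk}t|+\frac{|\xi_k^\top(r'-r)|}{\|r\|}+CL^{-4}.
\]
\end{lemma}

\begin{proof}
The bound on $\|v\|$ is immediate. Write $X'=X^{j,t}=X+ve_j^\top$, so that $r'-r=-X'd-\beta_jv$. Since $d_k=0$, monotonicity of $\partial g$ gives
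\[
\mu\|d\|^2\le\langle X'^\top r'-X^\top r,\,d\rangle=-\|X'd\|^2-\beta_jv^\top X'd+d_jv^\top r.
\]
Put $F^2=\|X'd\|^2+\mu\|d\|^2$. By \eqref{eq:curv} for $X'$, we have $\|d\|\le CF/\sqrt n$. Therefore
\[
F\le\|v\|\big(|\beta_j|+C\|r\|/\sqrt n\big)\le C\sqrt{L/n}\,\|r\|,
\]
where the second inequality uses Lemma~\ref{lem:few}. This gives the bound on $\|d\|$, and the bound on $|\beta_j'|$ follows because $n\ge L^{10}$. It also gives
\[
\|r'-r\|\le F+|\beta_j|\,\|v\|\le C\sqrt{L/n}\,\|r\|.
\]

Let $\omega=\|r\|/\|r'\|$, so that $|\omega-1|\le C\sqrt{L/n}$. The move changes $\xi_k$ to $\xi_k+\rho_{jk}tu_j$. Hence
\[
Z_k^{j,t}=\omega\Big(Z_k+\frac{\xi_k^\top(r'-r)}{\|r\|}\Big)+\rho_{jk}t\,\frac{u_j^\top r'}{\|r'\|}.
\]
The last term is at most $|\rho_{jk}t|$ in absolute value. The function $T$ is $1$-Lipschitz, and $|T(\omega x)-T(x)|\le4\sqrt L\,|\omega-1|$ for all $x$ when $\omega\ge1/2$. Since $L/\sqrt n\le L^{-4}$, the claim follows.
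\end{proof}

\end{document}
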